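# Fine gradings on the real forms of $E_6$, $E_7$ and $E_8$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify, up to equivalence, the fine gradings on the real forms of the exceptional Lie algebras $E_6$, $E_7$ and $E_8$. There are $33$, $42$ and $25$ of them respectively, and all remain fine after complexification. Together with the known results for the other types, this completes the classification of fine gradings on the real forms of complex simple Lie algebras.

## 1. Introduction

All gradings are by abelian groups, which is no restriction for simple Lie algebras [EK, Prop. 1.12]. A grading is *fine* if it has no proper refinement. Two gradings are *equivalent* if an algebra isomorphism carries the components of one onto those of the other. Every grading is induced from a fine grading by a homomorphism of its universal group.

**Previous results.** The problem of classifying fine gradings on simple Lie algebras goes back to Patera and Zassenhaus [PZ]. It is solved over $\mathbb C$. In particular, each of $E_6,E_7,E_8$ has $14$ fine gradings, by Draper–Viruel [DV] and Yu [Y2]; see [DE1, DE2].

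Over $\mathbb R$, Rodrigo-Escudero [R] and Bahturin–Zaicev [BZ] classified division gradings on simple associative algebras. This led to the classification of fine gradings on all classical real forms by Elduque, Kochetov and Rodrigo-Escudero [EKR]. Types $G_2$ and $F_4$ were treated by Calderón, Draper and Martín [CDM].

For the compact forms of type $E$, the problem amounts to the known classification of elementary abelian $2$-subgroups [G, Y1]. To my knowledge, no classification was known for any of the nine noncompact forms. The best results are those of Draper and Guido [DG1, DG2]. They concern the gradings on $\mathfrak e_{6(-26)}$ and $\mathfrak e_{6(-14)}$ whose complexification is fine.

**Theorem.** *Every fine grading on a real form of $E_6$, $E_7$ or $E_8$ has fine complexification. Up to equivalence there are exactly $100$ such gradings. The following tables give their number for each universal group and each real form.*

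Columns are labelled by the signature of the Killing form. All the gradings are constructed explicitly below.

| $E_6$ | $6$ | $2$ | $-14$ | $-26$ | $-78$ |
|---|---|---|---|---|---|
| $\mathbb Z^6$ | 1 | 0 | 0 | 0 | 0 |
| $\mathbb Z^4\times\mathbb Z_2$ | 1 | 1 | 0 | 0 | 0 |
| $\mathbb Z^2\times\mathbb Z_2^3$ (inner) | 1 | 0 | 0 | 1 | 0 |
| $\mathbb Z^2\times\mathbb Z_2^3$ (outer) | 1 | 1 | 1 | 0 | 0 |
| $\mathbb Z^2\times\mathbb Z_3^2$ | 0 | 1 | 0 | 0 | 0 |
| $\mathbb Z\times\mathbb Z_2^4$ | 1 | 1 | 1 | 1 | 0 |
| $\mathbb Z\times\mathbb Z_2^5$ | 1 | 1 | 1 | 0 | 0 |
| $\mathbb Z_3^2\times\mathbb Z_2^3$ | 0 | 1 | 1 | 0 | 0 |
| $\mathbb Z_4\times\mathbb Z_2^4$ | 2 | 2 | 1 | 1 | 0 |
| $\mathbb Z_2^6$ | 1 | 1 | 1 | 1 | 1 |
| $\mathbb Z_2^7$ | 1 | 1 | 1 | 0 | 1 |
| **Total** | **10** | **10** | **7** | **4** | **2** |

| $E_7$ | $7$ | $-5$ | $-25$ | $-133$ |
|---|---|---|---|---|
| $\mathbb Z^7$ | 1 | 0 | 0 | 0 |
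| $\mathbb Z^4\times\mathbb Z_2^2$ | 1 | 1 | 0 | 0 |
| $\mathbb Z^3\times\mathbb Z_2^3$ | 1 | 0 | 1 | 0 |
| $\mathbb Z^2\times\mathbb Z_2^4$ | 2 | 1 | 1 | 0 |
| $\mathbb Z\times\mathbb Z_2^5$ | 1 | 2 | 1 | 0 |
| $\mathbb Z\times\mathbb Z_2^6$ | 2 | 1 | 1 | 0 |
| $\mathbb Z\times\mathbb Z_4^2\times\mathbb Z_2$ | 1 | 1 | 0 | 0 |
| $\mathbb Z_4\times\mathbb Z_2^5$ | 4 | 2 | 2 | 0 |
| $\mathbb Z_4^2\times\mathbb Z_2^3$ | 2 | 2 | 1 | 0 |
| $\mathbb Z_2^7$ | 1 | 2 | 1 | 1 |
| $\mathbb Z_2^8$ | 2 | 1 | 1 | 1 |
| **Total** | **18** | **13** | **9** | **2** |

| $E_8$ | $8$ | $-24$ | $-248$ |
|---|---|---|---|
| $\mathbb Z^8$ | 1 | 0 | 0 |
| $\mathbb Z^4\times\mathbb Z_2^3$ | 1 | 1 | 0 |
| $\mathbb Z^2\times\mathbb Z_2^5$ | 2 | 1 | 0 |
| $\mathbb Z\times\mathbb Z_2^6$ | 2 | 1 | 0 |
| $\mathbb Z\times\mathbb Z_2^7$ | 2 | 1 | 0 |
| $\mathbb Z_4\times\mathbb Z_2^6$ | 3 | 2 | 0 |
| $\mathbb Z_2^8$ | 2 | 1 | 1 |
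| $\mathbb Z_2^9$ | 2 | 1 | 1 |
| **Total** | **15** | **8** | **2** |

Comparison with the complex list gives the following.

**Corollary.** *A complex fine grading of type $E$ is defined over $\mathbb R$ if and only if its universal group contains no subgroup $\mathbb Z_m^3$ with $m\ge3$.*

The universal groups for $\mathfrak e_{6(-26)}$ agree with [DG1]. For $\mathfrak e_{6(-14)}$ we find the six groups of [DG2], and also $\mathbb Z_4\times\mathbb Z_2^4$, which that paper excludes. Remark 5.3 exhibits this grading.

**Inputs and credit.** Besides standard structure theory, the proof uses three published classifications, each stated where it is needed:

- fine gradings on the real forms of $G_2$;
- self-dual binary codes of lengths $12$ and $16$;
- maximal elementary abelian $2$-subgroups in type $E$.

The quadratic functions of §3 are those of [R] in representation-theoretic form. Cartan involutions reversing a cyclic grading appear in [L]. The use of the alcove follows [BFM]. The link between codes and abelian subgroups of spin groups is due to Wood [W].

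## 2. Subgroups inverted by an involution

Let $\mathfrak u$ be the compact Lie algebra of type $E_n$, and let $K=\operatorname{Aut}\mathfrak u$, with identity component $K^\circ$. Centralizers in $K$ are written $\operatorname{Cent}$. An element $\theta\in K$ with $\theta^2=1$ is determined up to conjugacy by its trace on $\mathfrak u$. The possible traces are:

- $n=6$: $78,14,-2$ (inner) and $26,-6$ (outer);
- $n=7$: $133,25,5,-7$;
- $n=8$: $248,24,-8$.

The real form $\mathfrak g_\theta=\mathfrak u^\theta\oplus i\mathfrak u^{-\theta}$ has signature $-\operatorname{tr}\theta$.

**Proposition 2.1.** *Equivalence classes of fine gradings on the real forms of $\mathfrak u_{\mathbb C}$ correspond bijectively to $K$-conjugacy classes of pairs $(A,\theta)$, where $\theta^2=1$ and $A$ is maximal among the subgroups of $K$ inverted elementwise by $\theta$. The grading lives on $\mathfrak g_\theta$, and its universal group is the character group of $A$. Its complexification is fine if $\operatorname{Cent}(A)=A$.*

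*Proof.* Consider a graded real form with conjugation $\sigma$. The automorphisms of $\mathfrak u_{\mathbb C}$ acting on each component by a scalar of modulus one form a compact group. This group is dual to the universal group, has the complexified components as its weight spaces, and is inverted by $\sigma$. Conversely, a compact group inverted by $\sigma$ is abelian and has $\sigma$-stable weight spaces. So fine gradings correspond to compact subgroups $A$ maximal among those inverted by $\sigma$.

Let $\sigma_u$ be the conjugation of $\mathfrak u$. The compact group $A\langle\sigma\rangle$ can be conjugated into the maximal compact subgroup $K\times\langle\sigma_u\rangle$, and then $\sigma=\theta\sigma_u$. If a complex automorphism conjugates one such pair to another, so does the unitary factor of its polar decomposition. Finally, if $\operatorname{Cent}(A)=A$, then the complexification of $A$ is a maximal diagonalizable subgroup. ∎

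A *system* is a pair $(A,\Omega)$, where $A$ is a closed subgroup inverted by an element $\theta$ of square one, and $\Omega=A\theta$. Every $\vartheta\in\Omega$ has square one and inverts $A$. Maximality of $A$ does not depend on the choice of $\theta\in\Omega$. We write
$$S=A^\circ,\qquad \mathfrak s=\operatorname{Lie}S,\qquad A^2=\{a^2:a\in A\},\qquad D=A\rtimes\mathbb Z_2,$$
where the generator of $\mathbb Z_2$ acts as $\theta$. The $2$-torsion subgroup of $A$ is $A[2]$.

If $\operatorname{Cent}(A)=A$, then the system is maximal and $A$ determines $\Omega$. The associated gradings then correspond to the orbits of $N=N_K(A)$ on $\Omega$. Since $a^{-1}\vartheta a=\vartheta a^2$, these are the orbits of $N$ on the finite affine $\mathbb F_2$-space $\bar\Omega=\Omega/A^2$.

Call a vector *split* if it is fixed by $A$ and negated by $\theta$. We use two immediate facts.

**(2.1)** In a maximal system, every element that centralizes $A$ and is inverted by $\theta$ lies in $A$. In particular, the split vectors of $\mathfrak u$ are exactly the elements of $\mathfrak s$.

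**(2.2)** Suppose that $A$ normalizes a circle whose involution $y$ lies in $A$. Then an element of order four in that circle normalizes $A$. It conjugates any $\vartheta$ inverting the circle to $\vartheta y$.

A *root circle* is the image of a coroot $\alpha^\vee$. A *spin circle* is the image of $\alpha^\vee+\beta^\vee$, for orthogonal roots $\alpha,\beta$. Each kind forms one conjugacy class. Their involutions are called *root involutions* and *spin involutions*, and have the following fixed algebras.

| | $n=6$ | $n=7$ | $n=8$ |
|---|---|---|---|
| root | $\mathfrak{su}_2\oplus\mathfrak{su}_6$ | $\mathfrak{su}_2\oplus\mathfrak{so}_{12}$ | $\mathfrak{su}_2\oplus\mathfrak e_7$ |
| spin | $\mathfrak{so}_{10}\oplus\mathfrak{so}_2$ | $\mathfrak{so}_{12}\oplus\mathfrak{so}_3$ | $\mathfrak{so}_{16}$ |

For $n=6,8$ these are the two classes of inner involutions. For $n=7$ the classes coincide, and consist of the involutions that lift to involutions in the simply connected group.

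## 3. Quadratic functions

In this section the system need not be maximal. Affine functions $\bar\Omega\to\mathbb F_2$ are the restrictions of homomorphisms $D\to\mathbb F_2$.

A *symbol* is a product of two affine functions. Thus the nonzero symbols are the indicator functions of affine subspaces of codimension at most two. An affine function $s$ *divides* $f$ if $f=sr$ with $r$ affine. A function of degree at most two that vanishes on a hyperplane is a symbol.

A *corepresentation* is a projective action of $D$ on a hermitian space $W$, with $A$ acting by unitary maps and $\Omega$ by antiunitary maps. Its *type* is the function $f:\bar\Omega\to\mathbb F_2$ defined by $\tilde\vartheta^2=(-1)^{f(\vartheta)}$, where tildes denote lifts.

**Lemma 3.1.**

1. *The type $f$ has degree at most two.*
2. *Every irreducible summand of $W$ has dimension $d(f)$, a power of two depending only on $f$.*
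3. *If $\dim W>d(f)$, then $\mathfrak{su}(W)$ has a nonzero split vector. If $\dim W$ is odd, it has a Cartan subalgebra of split vectors.*
4. *Every action of $D$ on $\mathfrak{su}_2$ comes from a corepresentation on $\mathbb C^2$. Its type $f$ is a symbol, and $f(\vartheta)=1$ exactly when $\vartheta$ acts trivially. If $f\ne0$, then the image of $D$ is elementary abelian, an element of $A$ acts trivially exactly when it leaves $f$ invariant, and $f$ determines the action up to conjugacy.*
5. *We have $d(f)=1$ exactly when $f=0$, and $d(f)\le2$ exactly when $f$ is a symbol.*

*Proof.* Put $\mu(a)=(-1)^{f(a\theta)+f(\theta)}$. Then $\tilde\theta\tilde a\tilde\theta^{-1}=\mu(a)\tilde a^{-1}$. Applying this to a product gives
$$[\tilde a,\tilde b]=\mu(ab)\mu(a)\mu(b).$$
So $\mu$ is a quadratic form, which proves (1). Since all commutators are $\pm1$, irreducible modules of the lifted group $\tilde A$ have dimension a power of two. An irreducible corepresentation is one such module, or the sum of two of equal dimension.

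If $f=0$, then $\tilde A$ is abelian and $\tilde\theta$ is a real structure on each weight space. So there is an invariant line. If $W,W'$ are irreducible of the same type, then $\operatorname{Hom}(W,W')$ has type zero, and an invariant line in it is spanned by an isomorphism. This proves (2).

For (3), take traceless skew-hermitian operators that are scalar on each irreducible summand.

For (4), the quaternionic structure of $\mathbb C^2$ acts trivially on $\mathfrak{su}_2$, and up to scalars it is the only antiunitary map of square $-1$. If some $\vartheta$ acts trivially, then the image of $A$ is inverted by the identity. It is therefore elementary abelian of order at most four. The set $\{f=1\}$ is a coset of the kernel of $A$. Any two embeddings of an elementary abelian $2$-group in $SO(3)$ are conjugate.

For (5), an antiunitary map of a line has square one. A symbol $st$ is the type of the action $\vartheta\mapsto\operatorname{Ad}(\mathbf i^{1+s(\vartheta)}\mathbf j^{1+t(\vartheta)})$, where $\mathbf i,\mathbf j\in SU(2)$ are the usual quaternions. The other implications were proved above. ∎

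**Lemma 3.2.** *If $f$, $g$ and $f+g$ are symbols, then some affine function divides both $f$ and $g$.*

*Proof.* We may assume that all three are nonzero. Their supports are affine subspaces, each the symmetric difference of the other two. If two are disjoint, they are complementary hyperplanes in the third. Otherwise the three pairwise intersections are parallel, and the supports are hyperplanes in their common affine hull. In both cases the hull has codimension at most one, and its indicator function divides $f$ and $g$. ∎

From now on $(A,\Omega)$ is maximal, except when we construct examples.

## 4. Odd torsion

Let $a\in A\cap K^\circ$, represented by a point of the fundamental alcove of a maximal torus $T$. Let $J$ be the set of nodes of the extended Dynkin diagram at which its Kac coordinates are nonzero. We use these standard facts.

- The diagram of $\mathfrak u^a$ is the complement of $J$.
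- The centre of $\mathfrak u^a$ is the direction space of the face spanned by $J$.
- The group $\pi_0\operatorname{Cent}(a)$ is the stabilizer of the coordinates in the symmetry group of the extended diagram. It acts naturally on the diagram and centre of $\mathfrak u^a$.

For $n=6$ the symmetry group is $S_3$, and transpositions correspond to outer automorphisms. An inner element $b\in\operatorname{Cent}(a)$ gives a $3$-cycle exactly when $c(a,b)\ne1$, where $c$ is the commutator of lifts to the simply connected group.

Let $\kappa\in K$ be an involution inverting $T$. It acts trivially on $\pi_0\operatorname{Cent}(a)$. Hence
$$\rho(b)=[b]\quad(b\in A),\qquad \rho(\vartheta)=[\vartheta\kappa]\quad(\vartheta\in\Omega)$$
defines a homomorphism $\rho:D\to\pi_0\operatorname{Cent}(a)$. Central vectors of $\mathfrak u^a$ fixed by $\rho(D)$ are split. By (2.1) we obtain:

**(4.1)** For each $\rho(D)$-orbit $O\subset J$, the coset $aS$ contains the element $a_O$ whose coordinates are equal on $O$ and zero elsewhere. The order of $a_O$ is the sum of the marks on $O$.

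Also, $\kappa$ acts on each ideal $\mathfrak{su}_m$ of $\mathfrak u^a$ as complex conjugation, up to an inner automorphism. So if $\rho(D)$ fixes its diagram pointwise, then the action of $D$ on that ideal comes from a corepresentation.

**Proposition 4.1.** *Exactly two maximal systems have $A/S$ not a $2$-group. They have $n=6$ and $A=\mathbb Z_3^2\times A'$, where $A'$ is a maximal torus or $\mathbb Z_2^3$ in $G_2$. Both groups are self-centralizing. The first gives one grading, with trace $-2$. The second gives two, with traces $14$ and $-2$.*

*Proof.* Choose $a\in A$ of odd prime order $p$ modulo $S$, with $S\subset\overline{\langle a\rangle}$. Then $\mathfrak s$ is central in $\mathfrak u^a$.

Suppose that $\rho(D)$ is a $2$-group. By (4.1), $p$ divides every mark in $J$. Inspection of the three extended diagrams shows that the complement of $J$ has a component $A_2$, $A_4$ or $A_8$ fixed pointwise by $\rho(D)$. Lemma 3.1(3) gives a noncentral split vector in $\mathfrak u^a$, a contradiction.

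Thus $n=6$. As $D$ is generated by involutions, $\rho(D)=S_3$ and $\rho(A)=\mathbb Z_3$. So $A\subset K^\circ$, and $c$ is nontrivial on $A$.

Now take any $a\in A$ with $c(a,A)\ne1$. We claim that $\langle a\rangle S$ contains an element $a'$ of order three and trace $6$ with $c(a',\cdot)=c(a,\cdot)^{\pm1}$. There are three possible elements $a_O$.

- The end nodes give order three, fixed algebra $\mathfrak{so}_8\oplus\mathbb R^2$, and trace $6$.
- The central node gives order three, fixed algebra $\mathfrak{su}_3^3$, and trace $-3$.
- The middle nodes give order six. The square again has symmetric coordinates, so it is of one of the first two kinds.

It remains to treat an element $a$ of the second kind. Put $A_0=A\cap\ker\rho$ and choose $b\in A\setminus A_0$. By Lemma 3.1(3), the factor $\mathfrak{su}_3$ preserved by $\theta$ has a Cartan subalgebra $\mathfrak t_1$ fixed by $A_0$ and negated by $\theta$. The vectors $X+bX+b^2X$, for $X\in\mathfrak t_1$, are split. After conjugation in $SU(3)^3$, they form the plane in $\operatorname{Lie}T$ fixed by the diagram symmetries. So $aS$ contains the element of the first kind. This proves the claim.

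We can therefore choose $a,b\in A$ of order three and trace $6$ with $c(a,b)\ne1$. Put $P=\langle a,b\rangle$. Its other four nontrivial elements have trace $6$ or $-3$, so
$$\dim\mathfrak u^P\ge(78+24-12)/9=10.$$
On $\mathfrak u^a$, the element $b$ acts by a nontrivial rotation of $\mathbb R^2$ and by an outer automorphism of order three of $\mathfrak{so}_8$. Such an automorphism has fixed algebra $\mathfrak{su}_3$ or $\mathfrak g_2$, so here it is $\mathfrak g_2$.

All translates of $b$ by the central torus of $\operatorname{Cent}(a)^\circ$ are conjugate, and the fixed points of $b$ on that torus form $\langle a\rangle$. Hence $P$ is unique up to conjugacy and $\operatorname{Cent}(P)=P\times G_2$. It is the Pauli subgroup of the first factor of $PSU(3)\times G_2\subset K$, where it is inverted by an involution $\theta_0$.

Consequently, up to conjugacy, $A=P\times A'$ and $\theta=\theta_0g$, where $(A',g)$ is a maximal pair in $G_2$. By [CDM], the real forms of $G_2$ have three fine gradings: the Cartan grading of the split form, and one $\mathbb Z_2^3$-grading on each form. In each case $A'$ is self-centralizing. Finally $\operatorname{tr}\theta=\operatorname{tr}(g|\mathfrak g_2)$, because $\theta$ preserves no other weight space of $P$. ∎

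## 5. Systems from codes

### Construction

Let $I=I_1\sqcup I_2$, where
$$(|I_1|,|I_2|)=(10,2),\ (12,3),\ (16,0)\qquad\text{for } n=6,7,8.$$
Put $V_k=\mathbb R^{I_k}$. Take Clifford generators with $e_i^2=-1$ on $I_1$ and $e_i^2=1$ on $I_2$.

Let $\mathcal E\subset\mathbb F_2^I$ consist of the even subsets; for $n=7$, require even intersection with each $I_k$. Put $\mathbf 1=I$ for $n=6,8$, and $\mathbf 1=I_1$ for $n=7$. Write $e_c=\prod_{i\in c}e_i$ and $\omega=e_{\mathbf 1}$.

Let $G$ be generated by $\operatorname{Spin}(V_1)$, $\operatorname{Spin}(V_2)$ and the $e_c$ with $c\in\mathcal E$. The centralizer of a spin involution $z$ is
$$\operatorname{Cent}(z)=G/\langle\omega\rangle,\qquad z=-1.$$
For $n=7,8$ this is the usual description. For $n=6$, it is $(\operatorname{Spin}(10)\times U(1))/\mathbb Z_4$ extended by an involution of type $F_4$. That involution centralizes $\operatorname{Spin}(9)$ and inverts $U(1)$, and it is represented by $e_ie_j$ with $i\in I_1$, $j\in I_2$.

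We have $e_c^2=(-1)^{Q(c)}$, where
$$Q(c)=\tfrac12\bigl(|c\cap I_1|-|c\cap I_2|\bigr)\bmod 2.$$
The polar form of $Q$ is the dot product. On $\mathcal E/\langle\mathbf 1\rangle$, the form $Q$ is nondegenerate, of dimension $2n-2$ and Witt index $n-1$.

Let $C\subset\mathcal E$ equal its orthogonal complement in $\mathcal E$. A *pair* is a word $\{i,j\}\in C$ contained in $I_1$ or in $I_2$. Let $A_C\subset K$ be generated by the elements $\pm e_c$ for $c\in C$, and the circles $\exp(\mathbb Re_ie_j)$ of the pairs. The set
$$\operatorname{Sh}(C)=\{t\in\mathcal E: Q(t+C)=0\}$$
is a coset of $C$. For $t\in\operatorname{Sh}(C)$, the element $e_t$ has square one and inverts $A_C$. We call $(A_C,A_Ce_t)$ a *code system*.

Now suppose that a system contains $z$. For $\vartheta\in\Omega$, define $\varphi_z(\vartheta)$ by $\tilde\vartheta^2=\omega^{\varphi_z(\vartheta)}$ in $G$. Then $\varphi_z$ is the type of the corepresentation on $V_1\otimes\mathbb C$ in which $\vartheta$ acts by $\tilde\vartheta$ followed by complex conjugation.

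**Proposition 5.1.** *A maximal system with $z\in A$ and $\varphi_z=0$ is a code system. In particular, this holds if $A$ contains a spin circle.*

*Proof.* Since $\varphi_z=0$, the element $\tilde\theta$ inverts the preimage $\tilde A\subset G$. So each $V_k$ is a sum of invariant lines and of planes on which $\tilde A$ acts by rotations and $\tilde\theta$ by a reflection. By (2.1), the circles of these planes lie in $A$.

In an adapted basis, $\theta=\pm e_t$, and $A$ is generated by these circles and elements $\pm e_c$, with $c$ in a subspace $C_0$. This subspace is totally singular for the quadratic form $c\mapsto Q(t+c)$. That form has the same polar form and the same number of zeros as $Q$, hence the same Witt index. So $C_0$ extends to a totally singular subspace $C=C^\perp$, and maximality gives $A=A_C$.

If $A$ contains a spin circle, take it to be $\exp(\mathbb Re_1e_2)\subset\operatorname{Spin}(V_1)$. Each $\tilde\vartheta$ acts on its plane by a reflection, so $\varphi_z=0$. ∎

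### Enumeration

For $n=6,8$, the space $C$ is a self-dual code of length $12$ or $16$. For $n=7$, add a coordinate $\infty$ and put $Y=I_2\cup\{\infty\}$. Then $C$ corresponds to the self-dual code $C+\langle Y\rangle$ of length $16$, with a marked word $Y$ of weight four. The choice of $\infty\in Y$ is immaterial, because double transpositions of $Y$ act trivially on its even subsets modulo $Y$.

The classical *shadow* of a self-dual code consists of the $t$ with $t\cdot c\equiv|c|/2$ for all codewords $c$ [CS]. Our $\operatorname{Sh}(C)$ is this shadow for $n=8$, its quotient by $Y$ for $n=7$, and its translate by $I_2$ for $n=6$.

By Pless [P], the self-dual codes are:

- length $12$: $i_2^6,\ e_8i_2^2,\ d_{12}^+$;
- length $16$: $i_2^8,\ e_8i_2^4,\ d_{12}^+i_2^2,\ e_7^{2+}i_2,\ d_8^{2+},\ e_8^2,\ d_{16}^+$.

Here $i_2=\{00,11\}$. We need the following descriptions.

- $e_8$ is the extended Hamming code. It is its own shadow, and its group is $AGL_3(2)$.
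- $d_{12}^+$ has six disjoint two-element sets $\Delta_1,\dots,\Delta_6$, called *duads*. It is generated by the even unions of duads and one transversal. Its shadow consists of the odd unions and the $32$ transversals outside the code. Its group is $2^5{:}S_6$.
- $e_7^{2+}$ consists of the words $(u,v)$ and $(\bar u,\bar v)$, where $u,v$ lie in the simplex code of length seven and bars denote complements. Its shadow consists of the $(u,\bar v)$ and $(\bar u,v)$. Its group is $GL_3(2)\wr2$.
- $d_8^{2+}$ has two halves with four duads each. On a half, let $\mathsf e,\mathsf o$ be the even and odd unions of duads, and $\mathsf t,\mathsf t'$ the two parity classes of transversals. The code is $(\mathsf e,\mathsf e)\cup(\mathsf t,\mathsf o)\cup(\mathsf o,\mathsf t)\cup(\mathsf t',\mathsf t')$. Its shadow is $(\mathsf t',\mathsf e)\cup(\mathsf e,\mathsf t')\cup(\mathsf t,\mathsf t)\cup(\mathsf o,\mathsf o)$. Its group is $(2^3{:}S_4)\wr2$.

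We set aside two kinds of marked codes.

(a) The group $A_C$ is elementary abelian for $e_8^2$ and $d_{16}^+$. It is also elementary abelian for $n=6$ when $I_2$ is a duad of $d_{12}^+$, or meets both summands $i_2$ of $e_8i_2^2$. Elementary groups are treated in §6.

(b) For $n=7$, the code $d_{12}^+i_2^2$ with $Y$ supported on $i_2^2$ gives a root circle times $\mathbb Z_2^5$. This is not maximal, by Lemma 6.3 below.

The table lists all other marked codes. For these, $A_C^2=S\langle z\rangle$, and $\bar\Omega$ is $\operatorname{Sh}(C)$ modulo $\mathbf 1$ and the pairs. Since $\vartheta$ is conjugate to $\vartheta z$, its trace equals its trace on $\mathfrak u^z$. Thus
$$\operatorname{tr}e_t=\tfrac12\sum_{k=1,2}\Bigl(\bigl(|I_k|-2|t\cap I_k|\bigr)^2-|I_k|\Bigr).\tag{5.1}$$
An entry $m_\tau$ denotes an orbit of the automorphism group of the marked code on $\bar\Omega$, of size $m$ and trace $\tau$.

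| $n$ | Marked code | Universal group | Orbits |
|---|---|---|---|
| 6 | $i_2^6$, $I_2$ a word | $\mathbb Z^6$ | $1_{-6}$ |
| 6 | $i_2^6$, $I_2$ not a word | $\mathbb Z^4\times\mathbb Z_2$ | $1_{-2},1_{-6}$ |
| 6 | $e_8i_2^2$, $I_2$ a word | $\mathbb Z^2\times\mathbb Z_2^3$, inner | $1_{26},7_{-6}$ |
| 6 | $e_8i_2^2$, $I_2$ inside $e_8$ | $\mathbb Z^2\times\mathbb Z_2^3$, outer | $1_{14},3_{-2},4_{-6}$ |
| 6 | $e_8i_2^2$, $I_2$ meets $e_8$ once | $\mathbb Z\times\mathbb Z_2^4$ | $1_{26},1_{14},7_{-2},7_{-6}$ |
| 6 | $d_{12}^+$, $I_2$ not a duad | $\mathbb Z_4\times\mathbb Z_2^4$ | $2_{26},4_{14};\ 4_{-2},6_{-6};\ 8_{-2},8_{-6}$ |
| 7 | $i_2^8$ | $\mathbb Z^7$ | $1_{-7}$ |
| 7 | $e_8i_2^4$, $Y$ in $e_8$ | $\mathbb Z^4\times\mathbb Z_2^2$ | $1_5,3_{-7}$ |
| 7 | $e_8i_2^4$, $Y$ in $i_2^4$ | $\mathbb Z^3\times\mathbb Z_2^3$ | $1_{25},7_{-7}$ |
| 7 | $d_{12}^+i_2^2$, $Y$ in $d_{12}^+$ | $\mathbb Z^2\times\mathbb Z_2^4$ | $1_{25},4_5,3_{-7};\ 8_{-7}$ |
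| 7 | $e_7^{2+}i_2$ | $\mathbb Z\times\mathbb Z_2^5$ | $3_{25},1_5,7_5,21_{-7}$ |
| 7 | $d_8^{2+}$ | $\mathbb Z_4\times\mathbb Z_2^5$ | $4_{25},12_{-7};\ 8_5,8_{-7};\ 16_{-7};\ 4_{25},8_5,4_{-7}$ |
| 8 | $i_2^8$ | $\mathbb Z^8$ | $1_{-8}$ |
| 8 | $e_8i_2^4$ | $\mathbb Z^4\times\mathbb Z_2^3$ | $1_{24},7_{-8}$ |
| 8 | $d_{12}^+i_2^2$ | $\mathbb Z^2\times\mathbb Z_2^5$ | $6_{24},10_{-8};\ 16_{-8}$ |
| 8 | $e_7^{2+}i_2$ | $\mathbb Z\times\mathbb Z_2^6$ | $14_{24},1_{-8},49_{-8}$ |
| 8 | $d_8^{2+}$ | $\mathbb Z_4\times\mathbb Z_2^6$ | $16_{24},48_{-8};\ 32_{-8};\ 16_{24},16_{-8}$ |

The orbits are read off from the descriptions of the shadows. For $d_{12}^+$ the last block of entries comes from transversals; when $n=6$, the first two blocks come from one duad and from three duads. For $d_8^{2+}$ the blocks follow the four shadow cosets in the order given, with the first two merged when $n=8$. As a check, the mean trace in each row is $\operatorname{tr}(\theta|\mathfrak u^A)=-\dim S$.

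**Proposition 5.2.** *Each group in the table is self-centralizing, and the listed orbits are its $N$-orbits.*

*Proof.* Suppose that $g$ centralizes $A_C$, and lift it to $\tilde g\in G$. Then $c\mapsto[\tilde g,e_c]$ is a homomorphism $C\to\langle\omega\rangle$. We show that it is trivial.

If $S\ne1$, there is a pair contained in $\mathbf 1$. On its plane, $\tilde g$ is a rotation, $e_c$ is scalar, and $\omega=-1$. So the commutator is not $\omega$.

If $S=1$, the equality $[\tilde g,e_c]=\omega$ forces $c$ to contain exactly half of $I_1$. But each of the three codes is generated by words containing less than half of $I_1$. Take the words of weight four, and the words of weight six that meet $I_2$ or $Y$ twice (all words of weight six if $n=8$).

Thus $\tilde g$ centralizes $\tilde A_C$. The unpaired coordinate lines in each $V_k$ carry distinct characters, since equal columns of $C$ give a pair. Hence $g\in S\cdot\{\pm e_c\}$ for some $c\in\mathcal E$. Commutation forces $c\in C^\perp=C$.

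Automorphisms of the marked code lift to $N$ as signed permutations. It remains to separate the listed orbits.

If $\dim S\le1$, then $z$ is the only involution of $A_C^2$. So $N\subset\operatorname{Cent}(z)$, and $N$ permutes the unpaired coordinate lines. It therefore acts on $\bar\Omega$ through code automorphisms.

If $\dim S\ge2$, traces separate the orbits except in the two rows with $d_{12}^+$. There the affine hull of the points of positive trace is the set of odd unions of duads. This set is $N$-invariant and separates the two remaining orbits. ∎

**Remark 5.3.** Let $n=6$ and $C=d_{12}^+$, with $I_2$ meeting $\Delta_1$ and $\Delta_2$. Put $t=\Delta_3\cup I_2$. Then $Q(t)=0$ and $t\cdot c=Q(c)$ for all $c\in C$, so $e_t$ inverts $A_C$. Formula (5.1) gives $\operatorname{tr}e_t=13+1=14$. This is the fine $\mathbb Z_4\times\mathbb Z_2^4$-grading on $\mathfrak e_{6(-14)}$.

## 6. Elementary groups and root circles

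Suppose that $A$ is an elementary abelian $2$-group. Then $\theta\in A$ by (2.1), and $A$ is a maximal elementary abelian $2$-subgroup of $K$. By [G, Y1] there are exactly two classes of these: $M_1$ of rank $n+1$ and $M_2$ of rank $n$. Both are self-centralizing. We recall their standard models and weight spaces; see [EK, Ch. 6] and [DE1].

**The group $M_1$** is $T[2]\times\langle\kappa\rangle$. Its weight spaces in $\mathfrak u$ are $\operatorname{Lie}T$ and two lines in each root plane. Each line generates a root circle. Its normalizer contains the $4$-torsion of $T$ and lifts of the Weyl group, and is transitive on the lines.

**The group $M_2$** comes from the magic square
$$\mathfrak u=\mathfrak{tri}(\mathbb A)\oplus\mathfrak{tri}(\mathbb O)\oplus\bigoplus_{i=1}^3\iota_i(\mathbb A\otimes\mathbb O),\qquad \mathbb A=\mathbb C,\mathbb H,\mathbb O.$$
It is $\{1,z_1,z_2,z_3\}\times\mathbb Z_2^{n-5}\times\mathbb Z_2^3$. The spin involution $z_i$ negates the two blocks $\iota_j$ with $j\ne i$. The last two factors define the Cayley–Dickson gradings of $\mathbb A$ and $\mathbb O$.

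Its weight spaces are Cartan subalgebras of the two triality algebras, and the coordinate lines in the blocks $\iota_i$. The block $\iota_i$ is the off-diagonal part of $\mathfrak{so}(\mathbb A\oplus\mathbb O)\subset\mathfrak u^{z_i}$, so its lines generate spin circles through $z_i$. Every weight space contains the Lie algebra of a spin circle.

**Proposition 6.1.** *The $N$-orbits on $M_1$ and $M_2$ have the following traces.*

| $n$ | $M_1$ | $M_2$ |
|---|---|---|
| 6 | $78,14,-2,-6$ | $78,14,26,-2,-6$ |
| 7 | $133,25,5,-7,-7$ | $133,5,25,5,-7$ |
| 8 | $248,24,-8,-8$ | $248,-8,24,-8$ |

*Proof.* The subgroups $T[2]\subset M_1$ and $\langle z_1,z_2\rangle\subset M_2$ are $N$-invariant. Indeed, they consist of the elements acting trivially on all weight spaces of dimension greater than one. The orbits on $M_1$ are therefore the Weyl group orbits on $T[2]$, and the coset $\kappa T[2]$.

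For $M_2$, triality permutes the $z_i$. An element $\vartheta\notin\langle z_1,z_2\rangle$ negates a coordinate line in each $\iota_i$, so (2.2) conjugates it to each $\vartheta z_i$. Automorphisms of $\mathbb A$ and $\mathbb O$ are transitive on the nontrivial elements of the last two factors.

This leaves five sets: the identity, the $z_i$, and the elements that are nontrivial on $\mathbb A$ only, on $\mathbb O$ only, or on both. For $n=8$ the third and fourth are exchanged by an automorphism. The traces follow from the displayed decomposition. Together with the invariant subgroup, they separate the remaining sets. ∎

Let $\chi$ be the character of $M_1$ on one of its weight lines $\mathfrak u_\chi$. The *root-circle system* is
$$S=\exp\mathfrak u_\chi,\qquad A=S\cdot\ker\chi,\qquad \Omega=S\cdot(M_1\setminus\ker\chi).$$

**Proposition 6.2.** *This group $A$ is self-centralizing, with character group $\mathbb Z\times\mathbb Z_2^{n-1}$. Its $N$-orbits have the traces listed for $M_1$, with the trace of the identity omitted.*

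*Proof.* Choose the line to be fixed by $\kappa$, in the plane of a root $\alpha$. Then $T_\alpha=\ker\alpha$ is a torus and $\ker\chi=T_\alpha[2]\times\langle\kappa\rangle$.

An element $g$ centralizing $A$ normalizes $\mathfrak u^{T_\alpha[2]}=\operatorname{Lie}T_\alpha\oplus\mathfrak{su}_2$. Modulo $S$, it acts trivially on $\mathfrak{su}_2$. The roots orthogonal to $\alpha$ form an irreducible system of rank $n-1$, and up to sign they give distinct characters of $T_\alpha[2]$. So $g$ preserves each of them up to sign, and acts as $\pm1$ on $\operatorname{Lie}T_\alpha$. Modulo $S\langle\kappa\rangle$ we obtain $g\in T_\alpha$. Commutation with $\kappa$ then gives $g\in T_\alpha[2]$.

Each element of $\Omega$ is $S$-conjugate to $t$ or $\kappa t$, where $t\in T[2]$ and $\alpha(t)=-1$. An element of $N$ carrying one of these to another normalizes $M_1=\langle A[2],\vartheta\rangle$, hence also $T[2]$. So the two kinds are not mixed.

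The elements $\kappa t$ form one orbit under the $4$-torsion of $T_\alpha$. The elements $t$ form one orbit for each class of inner involutions. Indeed, the Weyl group of $\mathfrak u^t$ is transitive, up to sign, on the roots taking the value $-1$ on $t$. ∎

**Lemma 6.3.** *Suppose that a maximal system has $A^2=S\ne1$ and contains no spin circle. Suppose also that either $\dim S=1$, or every involution of $S$ lies on a root circle contained in $S$. Then it is the root-circle system.*

*Proof.* Let $M$ be a maximal elementary abelian $2$-subgroup containing $A[2]$ and $\theta$. Let $\mathfrak p$ be the $(-1)$-eigenspace of $\theta$ in $\mathfrak u^{A[2]}$. Since $A=S\cdot A[2]$, fact (2.1) shows that $\mathfrak s$ is a maximal abelian subspace of $\mathfrak p$.

A maximal $M$-stable abelian subspace of $\mathfrak p$ is also maximal abelian, because its centralizer in $\mathfrak p$ is spanned by $M$-eigenvectors. All maximal abelian subspaces are conjugate under $\operatorname{Cent}(A[2],\theta)^\circ$. So we may choose $M$ to stabilize $\mathfrak s$.

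We claim that $\mathfrak s$ lies in one weight space $\mathfrak u_\chi$. This is clear if $\dim S=1$. Otherwise consider the root circles in $S$. They generate $S$, because they cover $S[2]$. The one through an involution $x$ has Lie algebra $\mathfrak s\cap\mathfrak{su}_2$, where $\mathfrak{su}_2$ is the ideal of $\mathfrak u^x$. It is therefore $M$-stable.

Two such circles cannot be orthogonal, as there is no spin circle. So the torus they generate contains a third. Three distinct coplanar eigenlines have the same character, which proves the claim.

By (2.1), $\ker\chi\subset A$. Thus $A=S\cdot\ker\chi$, and (2.1) again gives $\mathfrak s=\mathfrak u_\chi$. The absence of spin circles forces $M=M_1$ and $\dim\mathfrak u_\chi=1$. ∎

## 7. Completeness for $E_6$ and $E_8$

**Lemma 7.1.** *Let $y\in A^2$ be an involution and let $\vartheta\in\Omega$.*

1. *If $n=6,8$ and $y$ is a spin involution, then $\varphi_y(\vartheta)=0$.*
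2. *If $n=6,8$ and $y$ is a root involution, then $\vartheta$ acts nontrivially on the ideal $\mathfrak{su}_2$ of $\mathfrak u^y$.*
3. *If $n=7$, $y$ is a spin involution and $\varphi_y(\vartheta)=1$, then $\vartheta$ acts nontrivially on that ideal.*

*Proof.* Since $\vartheta$ is conjugate to $\vartheta y$, we have $\operatorname{tr}\vartheta=\operatorname{tr}(\vartheta|\mathfrak u^y)$. We compare with the traces in §2.

A complex structure has trace $m$ on $\mathfrak{so}_{2m}$. Failure of (1) would therefore give trace $5\pm1$ for $n=6$, or $8$ for $n=8$. Failure of (3) would give $9$.

Failure of (2) would give $136,28,8$ or $-4$ for $n=8$. For $n=6$ it would give $38,18,6$ or $2$ if $\vartheta$ is inner, and $10$ or $-2$ if $\vartheta$ is outer. None of these values occurs. ∎

**Proposition 7.2.** *For $n=6,8$, every maximal system appears in §§4–6.*

*Proof.* We may assume that $A/S$ is a $2$-group and that $A^2\ne1$. If $A^2$ contains a spin involution, then Lemma 7.1(1) and Proposition 5.1 give a code system.

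Otherwise every involution $y\in A^2$ is a root involution. By Lemmas 7.1(2) and 3.1, its ideal $\mathfrak{su}_2$ contains a nonzero split vector. So $y$ lies on a root circle in $S$. Since $A\cong S\times A/S$, it follows that $A^2=S$. Now Lemma 6.3 applies. ∎

## 8. The case of $E_7$

### The subgroup of type $7A_1$

We use the Fano-plane description of the subgroup $\Xi\subset K$ of type $7A_1$, which is unique up to conjugacy; see [M]. Its factors $SU(2)_v$ are indexed by the nonzero $v\in\mathbb F_2^3$. Let $z_v$ be the central involution of $SU(2)_v$, and put $z_0=1$. Then:

- $v\mapsto z_v$ is an isomorphism $\mathbb F_2^3\to Z(\Xi)$;
- $\mathfrak u_{\mathbb C}$ is the sum of the seven $\mathfrak{sl}_2$ and the modules $\bigotimes_{v\notin L}\mathbb C^2_v$, for the lines $L$ of the Fano plane;
- $\operatorname{Cent}(Z(\Xi))=\Xi$ and $N_K(\Xi)/\Xi=GL_3(2)$;
- for the involution $z_y$, the space $V_1\otimes\mathbb C$ is the sum of the three modules $\mathbb C^2_u\otimes\mathbb C^2_{u+y}$.

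For a system inside $\Xi$, let $f_v$ be the type of its action on the $v$-th $\mathfrak{su}_2$. The equation $\vartheta^2=1$ says exactly that $v\mapsto f_v(\vartheta)$ extends to an affine function on $\mathbb F_2^3$. This defines $f_0$. We also have
$$\varphi_{z_y}=f_u+f_{u+y}\qquad\text{for every }u.\tag{8.1}$$

### Two further systems

Label the points of the Fano plane $p_{12},p_{13},p_{23},p_0,p_1,p_2,p_3$, with $p_{jk}=p_0+p_i=p_j+p_k$ whenever $\{i,j,k\}=\{1,2,3\}$. On the affine space with coordinates $r,s_1,s_2,s_3$, put $s_0=1+s_1+s_2+s_3$ and
$$f_{p_{ij}}=s_is_j,\qquad f_{p_0}=s_0r,\qquad f_{p_i}=s_0(r+s_i).\tag{8.2}$$
These functions have the same sum along every line, so $v\mapsto f_v$ is affine.

Write each displayed product as $f_v=g_vh_v$. The elements
$$\bigl(\mathbf i^{1+g_v}\mathbf j^{1+h_v}\bigr)_v\cdot Z(\Xi)$$
have square one and form a coset of a subgroup. This defines a system $\mathcal F$.

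For a second system $\mathcal F'$, set $r=0$ and let the $p_0$-component range over $\mathbf j\exp(\mathbb R\mathbf i)$.

**Proposition 8.1.** *The groups of both systems are self-centralizing. The system $\mathcal F$ has universal group $\mathbb Z_4^2\times\mathbb Z_2^3$ and five orbits, with traces $25,5,5,-7,-7$. The system $\mathcal F'$ has universal group $\mathbb Z\times\mathbb Z_4^2\times\mathbb Z_2$ and two orbits, with traces $5,-7$.*

*Proof.* For $\mathcal F$ we have $|A|=128$, and squaring gives $A^2=\{1,z_{p_{12}},z_{p_{13}},z_{p_{23}}\}$. For $\mathcal F'$ we have $|A/S|=32$ and $A^2=S\,Z(\Xi)$. This determines the groups.

*Centralizers.* An element centralizing $A$ lies in $\Xi$. For $\mathcal F'$, its $p_0$-component lies in $S$, and we remove it. In every other factor, $A$ maps onto a Klein four-group, so the component lies in $\langle\mathbf i,\mathbf j\rangle$. That component is determined up to sign by its commutator with $A$. This commutator is a linear form $\gamma_v$ in the span of the linear parts of $g_v,h_v$. We denote linear parts by the same letters. Commutation in $\Xi$ requires
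$$\gamma_{p_0}+\gamma_{p_i}=\gamma_{p_{ij}}+\gamma_{p_{ik}}.$$

For $\mathcal F$, multiply by an element of $A$ to arrange $\gamma_{p_0}=\gamma_{p_{23}}=0$. Then
$$\gamma_{p_2}=\gamma_{p_{12}}\in\langle s_0,r+s_2\rangle\cap\langle s_1,s_2\rangle=0.$$
Likewise $\gamma_{p_3}=\gamma_{p_{13}}=0$, and so $\gamma_{p_1}=0$.

For $\mathcal F'$ we have $\gamma_{p_0}=0$, and we arrange $\gamma_{p_{23}}=0$. Then $\gamma_{p_2}=\gamma_{p_{12}}\in\langle s_2\rangle$ and $\gamma_{p_3}=\gamma_{p_{13}}\in\langle s_3\rangle$. Their sum must lie in $\langle s_0,s_1\rangle$, which leaves two solutions. So there are at most eight solutions before normalization, and $A$ supplies eight.

*Orbits.* By Lemma 3.1(4), an affine substitution that permutes the $f_v$ by a collineation is realized in $N$. The trace of $\vartheta$ is $\sum_{v\ne0}(4f_v(\vartheta)-1)$, plus $\pm16$ for each line off which all four $f_v(\vartheta)$ equal $1$.

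For $\mathcal F'$, the set $\bar\Omega$ consists of the eight vectors $(s_0,\dots,s_3)$ of odd weight. The nonzero functions are the six products $s_is_j$, so $S_4$ acts. Weights one and three give the two orbits, with traces $-7$ and $5$.

For $\mathcal F$, let $k$ count the ones among $s_1,s_2,s_3$. The group $N$ preserves $A^2$, so it permutes the three sets $\{s_is_j=1\}$. It therefore permutes their pairwise affine hulls $\{s_i=1\}$, and $k$ is invariant.

The substitutions $r\mapsto r+s_i$ and the permutations of $s_1,s_2,s_3$ are realized in $N$. By (2.2), $\vartheta$ is $N$-conjugate to $\vartheta z_v$ whenever $f_v(\vartheta)=0$. Hence $k=1,2,3$ each give one orbit, with traces $-7,5,5$.

The elements with $k=0$ form a coset $\vartheta_0T'[2]$. Here $T'$ is the product of the $\mathbf j$-circles in the factors $p_0,\dots,p_3$. It is a maximal torus of the subgroup $\operatorname{Spin}(8)$ commuting with the other three factors. The element $\vartheta_0$ has trace $25$ and centralizes $\operatorname{Spin}(8)$.

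The group $A$ contains $T'[2]$ and stabilizes a line in each root plane of $\mathfrak{so}_8$. By (2.2), $N$ contains representatives of $W(D_4)$. This group is transitive on the twelve noncentral elements of $T'[2]$, and the centre of $\operatorname{Spin}(8)$ is $A^2$. So $k=0$ gives two orbits, with traces $25$ and $-7$. ∎

### Completeness

**Proposition 8.2.** *For $n=7$, a maximal system that does not appear in §§5–6 is conjugate to $\mathcal F$ or $\mathcal F'$.*

*Proof.* By Proposition 4.1, $A/S$ is a $2$-group. Also $A^2\ne1$. By Proposition 5.1, $A$ contains no spin circle, and $\varphi_z\ne0$ for every spin involution $z\in A$.

**Step 1: $A^2$ contains a spin involution.** Elements of $A^2$ have commuting lifts to the simply connected group. So the product of two distinct non-spin involutions in $A^2$ is a spin involution. If the claim fails, $A^2$ therefore has a unique involution.

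If $S\ne1$, this means that $A^2=S$ is a circle, contrary to Lemma 6.3. If $S=1$, choose $a\in A$ of order four. By (4.1), $a=a_O$ with $O=\{4\}$ or $\{1,6\}$ in Bourbaki's numbering. The corresponding fundamental coweights lie in the coroot lattice. So $a^2$ lifts to an involution, a contradiction.

**Step 2: the system lies in a conjugate of $\Xi$.** For a spin involution $z\in A^2$, the number $d=d(\varphi_z)$ is $2$ or $4$, since it divides $12$.

Suppose that $\mathfrak{so}_{12}\subset\mathfrak u^z$ has a split vector $X\ne0$. Choose an irreducible subcorepresentation $W$ in a positive eigenspace of $iX$ on $V_1\otimes\mathbb C$. By (2.1), $A$ contains the circle acting with weight $1$ on $W$, weight $-1$ on $\overline W$, and trivially on their orthogonal complement. For $d=4$ this is a spin circle, which is excluded. For $d=2$ it is a root circle.

A nonzero split vector in the ideal $\mathfrak{su}_2$ also gives a root circle. Thus, if $S\ne1$, it contains a root circle, and we choose $z$ to be its involution. Then $\mathfrak{so}_{12}$ has no nonzero split vector, because the torus generated by two orthogonal root circles contains a spin circle. So in all cases we may assume that $\mathfrak s\cap\mathfrak{so}_{12}=0$, and that $S$ is trivial or a circle in the factor $SU(2)$.

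The imaginary part of a hermitian operator commuting with the corepresentation is a split vector of $\mathfrak{so}_{12}$. Hence all invariant orthogonal projections are real. So $V_1$ is an orthogonal sum of invariant real subspaces of dimension $d$.

Their determinants define affine functions $\delta_i$ on $\bar\Omega$, with $\sum\delta_i=0$. Complex structures have determinant one, so each $\delta_i$ vanishes on $\{\varphi_z=1\}$.

- If $d=4$, then every $\delta_i$ is zero. Otherwise $\varphi_z$ would vanish on a hyperplane and be a symbol.
- If $d=2$ and $\varphi_z$ is affine, then each $\delta_i$ is $0$ or $1+\varphi_z$. Each value occurs an even number of times.
- If $d=2$ and $\varphi_z$ is not affine, then no $\delta_i$ is zero, since an action through $SO(2)$ has affine type. There are three possible values, with sum zero. Their multiplicities have equal parity and total six, so all are even.

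In every case, $V_1$ is a sum of three invariant $4$-spaces on which the determinant is one. So we may assume that $D\subset\Xi$. Then $Z(\Xi)\subset A$ by (2.1). If $S=1$, all seven symbols $f_v$ are nonzero. Otherwise exactly one, say $f_o$, is zero, and $S\subset SU(2)_o$. By Lemma 6.3, $A^2\ne S$.

**Step 3: there is $z_y\in A^2\setminus S$ such that $\varphi_{z_y}$ is a symbol.** Let $a\in A$. If $S\ne1$, adjust $a$ by an element of $S$ so that its $o$-component is trivial. Put
$$\ell_v(\vartheta)=f_v(a\vartheta)+f_v(\vartheta),\qquad Z_a=\{v\in\mathbb F_2^3:\ell_v=0\}.$$
The expression $\ell_v(\vartheta)$ is affine in each variable, so $Z_a$ is empty or an affine subspace. By Lemma 3.1(4),
$$a^2=z_y,\qquad y=\sum_{v\in Z_a}v.\tag{8.3}$$

If $S\ne1$, choose any $z_y\in A^2\setminus S$. By (8.1), $\varphi_{z_y}=f_{o+y}$ is a symbol.

If $S=1$, choose $a$ with $y\ne0$, and put $\varphi=\varphi_{z_y}$. Then $Z_a$ has one or two points. For a nonzero $v\notin Z_a$, the affine subspace $\{f_v=1\}$ is disjoint from its translate by $a$. Thus
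$$\ell_v(\vartheta)=0\ \Longrightarrow\ f_v(\vartheta)=0.\tag{8.4}$$

Suppose that $Z_a=\{u,u+y\}$. Then $v\mapsto\ell_v(\vartheta)$ is an affine function on the four cosets of $\langle y\rangle$, vanishing on $Z_a$. If $0\in Z_a$, it always vanishes on another coset. Then (8.1) and (8.4) give $\varphi=0$, which is excluded. If $0\notin Z_a$, then $\ell_0\ne0$. Whenever $\ell_0(\vartheta)=1$, the function vanishes on a coset other than $Z_a$ and $\langle y\rangle$, so $\varphi(\vartheta)=0$.

Suppose instead that $Z_a=\{y\}$. If $\ell_0(\vartheta)=0$, the same argument gives $\varphi(\vartheta)=0$. If $\ell_0(\vartheta)=1$, then $v\mapsto\ell_v(\vartheta)$ vanishes on an affine plane containing $y$ but not $0$. Applying (8.4) at its other three points gives $f_y(\vartheta)=0$. Since $f_y\ne0$, the function $\ell_0$ has a zero.

In both cases $\varphi$ vanishes on a hyperplane, so it is a symbol.

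**Step 4: normal form.** Put $\varphi=\varphi_{z_y}$. Choose representatives $u_1,u_2,u_3$ of the nonzero cosets of $\langle y\rangle$, with sum $y$, and put $h_i=f_{u_i}$. The seven symbols are
$$h_i,\quad h_i+\varphi\quad(i=1,2,3),\qquad f_y=h_1+h_2+h_3.$$
Lemma 7.1(3) gives $\varphi f_y=0$.

By Lemma 3.2, write $h_i=q_ir_i$ with $q_i,r_i$ affine and $q_i$ dividing $\varphi$. The case $h_i\in\{0,\varphi\}$ occurs for exactly one $i$ if $S\ne1$, and for none otherwise. For that $i$, choose $q_i$ equal to one of the other two $q_j$. There are three cases.

*All $q_i$ equal $s$.* Then $f_v=sr_v$, where $v\mapsto r_v$ may be chosen affine. If $a$ leaves $s$ invariant, then $Z_a$ has $0$, $4$ or $8$ points. Otherwise $a$ leaves no nonzero $f_v$ invariant. In either case (8.3) gives $a^2\in S$. This contradicts $A^2\ne S$.

*The $q_i$ are distinct.* A nonzero affine function has only itself and $1$ as divisors. So $\varphi=st$, with $s,t$ having independent linear parts, and the $q_i$ are $s$, $t$ and $1+s+t$.

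Consider the four fibres of $(s,t):\bar\Omega\to\mathbb F_2^2$. On the fibre $\{\varphi=1\}$ we have $f_y=0$. On each other fibre exactly one $q_i$ equals $1$, and there $f_y=h_i$. This restriction is nonzero, since $h_i\notin\{0,\varphi\}$. So the affine subspace $\{f_y=1\}$ maps onto exactly three points, which is impossible.

*Exactly two $q_i$ agree.* Write $q_1=q_2=s$ and $q_3=t$. Then $\varphi=st$. Since $\varphi f_y=0$, the function $r_1+r_2+r_3$ vanishes on $\{s=t=1\}$. It is therefore a linear combination of $1+s$ and $1+t$. Absorbing these terms into $r_1$ and $r_3$ does not change the $h_i$, so we may assume that $r_1+r_2=r_3$. Put
$$r=r_1,\qquad s_0=s,\qquad s_1=t,\qquad s_2=r_3,\qquad s_3=1+s+t+r_3.$$
With $u_1=p_0$, $u_2=p_2$, $u_3=p_{12}$ and $y=p_{23}$, the seven symbols are exactly (8.2).

If $S\ne1$, our choice of the $q_i$ places the zero symbol among $f_{p_0},\dots,f_{p_3}$. After a substitution $r\mapsto r+s_i$ it is $f_{p_0}=s_0r$. We may then replace $r$ by $0$.

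The functions $r,s_1,s_2,s_3$ define an affine map from $\bar\Omega$ to the parameter space of $\mathcal F$ or $\mathcal F'$, and this map preserves all the types $f_v$. By Lemma 3.1(4), conjugation by an element of $N_K(\Xi)$ carries our system into that model. Maximality gives equality. ∎

## 9. Proof of the theorem

By Propositions 7.2 and 8.2, every maximal system is one of the following thirty:

- the two systems of Proposition 4.1;
- the seventeen code systems of Proposition 5.2;
- the six elementary systems of Proposition 6.1;
- the three root-circle systems of Proposition 6.2;
- the two systems of Proposition 8.1.

All their groups are self-centralizing. So all thirty are maximal, and their gradings have fine complexification. For fixed $n$ the groups are pairwise nonisomorphic, apart from two for $n=6$, of which only one lies in $K^\circ$. By Proposition 2.1, the equivalence classes of fine gradings are exactly the orbits determined in these propositions. Sorting the orbits by trace gives the tables of §1. ∎
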